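\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title[Action-angle variables on Dirac manifolds]{A short proof of the action-angle theorem on Dirac manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zung's theorems on full and partial action-angle variables for integrable Hamiltonian systems on Dirac manifolds. The invariance of the Dirac structure under the Liouville torus action is reduced to the fact that a polynomial which vanishes at the integers is zero, and the canonical angles are read off from the coefficients of a 1-form. As by-products, we get a normal form with constant transverse part in the noncommutative case, and an example of a Liouville torus action on a singular Dirac manifold which is not Hamiltonian.
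\end{abstract}


\maketitle

\section{Introduction}

Near a compact regular level set, an integrable Hamiltonian system has canonical coordinates in which its motion is linear on tori. These action-angle variables underlie both perturbation theory and semiclassical quantization. On symplectic manifolds their existence goes back to Liouville \cite{Liouville} and Mineur \cite{Mineur}; see \cite{Arnold,Duistermaat} for modern proofs. The result was later extended to noncommutatively integrable systems \cite{Nekhoroshev,MF}, to almost-symplectic manifolds \cite{FS} and to Poisson manifolds \cite{LMV}.

Zung \cite{Zung2012} proved it on Dirac manifolds, which cover the presymplectic and Poisson cases at once. There are two statements: full action-angle variables for Lagrangian tori \cite[Theorem 4.7]{Zung2012}, and partial ones for isotropic tori \cite[Theorem 4.9]{Zung2012}. Our aim is to prove both, under the same hypotheses, in a simpler way. We keep Zung's overall plan, which passes through the Liouville torus action and its momentum map, and we replace its two laborious steps.

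The first of these is to show that \emph{the torus action preserves the Dirac structure}. In \cite{Zung2012} this is done by computing Schouten brackets in the Poisson case, and then enlarging a Dirac manifold to a Poisson one. The later treatment \cite{Zung2018} (see also \cite{Zung2014}), which is the simplest that we know of, has three stages. Tensors are handled by averaging and induction along a filtration, conformally invariant tensors by rescaling, and subbundles by top exterior powers and a double covering. We use one observation instead. Along any given torus, a generator of the action coincides with a constant linear combination of the vector fields of the system. The flow of this combination is a shear, so it transports tensors polynomially in time, and on the given torus it is periodic. A few lines then settle the cases of tensors and subbundles together.

The second step is \emph{the choice of the angles}. In \cite{Zung2012} it relies on a co-Lagrangian section of the torus fibration or, for isotropic tori, on a section with coisotropic image in a quotient manifold, together with an auxiliary integrable distribution on that section. We construct no such section. For arbitrary Liouville angles the presymplectic forms are $\sum dA_i\wedge d\theta_i+d\gamma$, where $\gamma$ is a 1-form on the base, and we subtract from $\theta_i$ the coefficient of $dA_i$ in $\gamma$. Apart from the definition of a Dirac manifold by its leaves, the proof needs only the implicit function theorem, Frobenius' theorem and the Poincar\'e lemma.

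Several ingredients have earlier sources. The closest precedent for our first step is a lemma of Laurent-Gengoux, Miranda and Vanhaecke \cite{LMV}: if $Y$ is a periodic vector field and $\Pi$ a bivector field with $\cL_Y\cL_Y\Pi=0$, then $\cL_Y\Pi=0$. What we add is the freezing of coefficients, which makes the argument pointwise and lets it apply to a subbundle. Splitting a 2-form into $\sum dA_i\wedge d\theta_i$ and a basic form is done in \cite[Section 3]{Zung2018}, and absorbing the basic form into the angles is a classical device in the symplectic case (cf.\ \cite{Duistermaat,Nekhoroshev}). Lemma \ref{lem:Pfaff} and Theorem \ref{thm:Liouville} are classical, and their proofs are included for completeness.

The paper is organized as follows. Section 2 contains the necessary facts about Dirac manifolds and 1-forms. In Section 3 we construct the Liouville torus action and prove its structure-preserving property (Theorem \ref{thm:preserve}). In Section 4 we obtain action functions (Theorem \ref{thm:actions}), and then full and partial action-angle variables (Theorems \ref{thm:full} and \ref{thm:partial}). We end with Example \ref{ex:singular}, which answers a question of \cite{Zung2012} in the negative.

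\section{Dirac manifolds and Pfaffian forms}

All objects are smooth. A {\bf Dirac structure} on an $n$-manifold $M$ is a subbundle $\cD\subset TM\oplus T^*M$ of rank $n$, isotropic for the pairing $\alpha_1(X_2)+\alpha_2(X_1)$, whose sections are closed under the bracket
\begin{equation}
[(X_1,\alpha_1),(X_2,\alpha_2)]=([X_1,X_2],\ \cL_{X_1}\alpha_2-X_2\ip d\alpha_1).
\end{equation}
We use the standard description of $\cD$ by its leaves \cite{Courant,DZ}. The projection $\cC$ of $\cD$ to $TM$ is tangent to a singular foliation, the {\bf characteristic foliation}. Each leaf $S$ carries a closed 2-form $\omega_S$, and for $x\in S$
\begin{equation}\label{eqn:leaves}
\cD_x=\{(X,\alpha)\ |\ X\in T_xS,\ \ X\ip\omega_S=-\alpha|_{T_xS}\}.
\end{equation}
When the foliation is regular, $\omega_S$ depends smoothly on $S$. Conversely, \eqref{eqn:leaves} turns a regular foliation with a smooth leafwise closed 2-form into a Dirac structure.

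Write $\cK=\cD\cap TM$ for the kernel of the forms $\omega_S$. The structure is {\bf regular of bi-corank $(r,s)$} if $\cK$ has dimension $r$ and $\cC$ has codimension $s$ at every point. In that case $n=2m+r+s$, where $2m$ is the rank of $\omega_S$. A submanifold of a leaf is {\bf isotropic} if $\omega_S$ vanishes on it, and {\bf Lagrangian} if in addition its dimension is $m+r$.

A vector field $X$ is {\bf Hamiltonian}, with Hamiltonian function $H$, if $(X,dH)\in\Gamma(\cD)$. In other words, $X$ is tangent to the leaves and $X\ip\omega_S=-dH|_S$. Then $\cL_X\omega_S=0$ by Cartan's formula, so the flow of $X$ preserves $\cD$.

By the {\bf Poincar\'e lemma with parameters} we mean the following. On a ball with coordinates $(x,y)$, a smooth family of closed forms of positive degree on the slices $\{y=const\}$ has a smooth family of primitives. They are given by the radial homotopy formula in $x$.

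The next lemma is the Pfaff--Darboux normal form \cite{Darboux} with parameters. It is needed only for partial action-angle variables.

\begin{lemma}[Pfaff--Darboux]\label{lem:Pfaff}
Let $y=(y_1,\hdots,y_a)$ be a submersion and $\gamma$ a 1-form, both defined near $0\in\bbR^q$. Suppose that the restriction of $d\gamma$ to the fibers of $y$ has constant rank $2l$. Then near $0$ there are functions $f,g_i,u_j,v_j$ such that
\begin{equation}\label{eqn:Pfaff}
\gamma=df+\sum_{i=1}^a g_i\,dy_i+\sum_{j=1}^l u_j\,dv_j,
\end{equation}
and the differentials $dy_i,du_j,dv_j$ are linearly independent.
\end{lemma}

\begin{proof}
If $l=0$, the Poincar\'e lemma with parameters gives $f$ such that $\gamma-df$ vanishes on the fibers. This is \eqref{eqn:Pfaff}.

Let $l>0$. The kernels of the restrictions of $d\gamma$ to the fibers form a regular distribution, which is involutive because these restrictions are closed. Its rank is less than the dimension of the fibers, so by Frobenius' theorem it has a first integral $v_l$ such that $(y,v_l)$ is a submersion. Restricting a skew form to a hyperplane which contains its kernel lowers the rank by exactly 2. Hence $d\gamma$ has rank $2l-2$ on the fibers of $(y,v_l)$, and \eqref{eqn:Pfaff} follows by induction, $u_l$ being the coefficient of $dv_l$.

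Finally, $\sum du_j\wedge dv_j$ has rank $2l$ on the fibers of $y$, which forces the independence.
\end{proof}

\section{Liouville torus actions}

An {\bf integrable system of type $(p,q)$} on a manifold $M$ of dimension $p+q$ consists of commuting vector fields $X_1,\hdots,X_p$ and common first integrals $F_1,\hdots,F_q$, with $X_1\wedge\hdots\wedge X_p\neq0$ and $dF_1\wedge\hdots\wedge dF_q\neq0$ almost everywhere \cite{Bogoyavlenskij}. A {\bf level set} $N$ is a connected component of a fiber of $F=(F_1,\hdots,F_q)$. The system is {\bf regular} at $N$ if neither of the two wedge products vanishes at any point of $N$.

From now on the system is regular at a compact level set $N$. We write $\bbT^p=\bbR^p/\bbZ^p$, and $B$ denotes a $q$-dimensional ball. We shrink $B$ around its center whenever necessary, in particular after a change of coordinates on it.

\begin{thm}[Liouville]\label{thm:Liouville}
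There is a neighborhood $\cU(N)\cong\bbT^p\times B$ of $N=\bbT^p\times\{0\}$, with coordinates $(\theta,z)$, in which $F$ depends only on $z$ and
\begin{equation}\label{eqn:generators}
\frac{\partial}{\partial\theta_j}=\sum_{i=1}^p b_{ji}(z)X_i \qquad (j=1,\hdots,p)
\end{equation}
for an invertible matrix $(b_{ji}(z))$.
\end{thm}

\begin{proof}
We may assume that $F(N)=0$. If $\pi$ is a tubular retraction onto $N$, then $(\pi,F)$ identifies a neighborhood of $N$ with $N\times B$. The $X_i$ span the tangent spaces of the compact connected fibers $N\times\{z\}$. So they generate an action $\Phi$ of $\bbR^p$ which is locally free and transitive on each fiber.

Fix $x_0\in N$. The stabilizer of $(x_0,0)$ is discrete and cocompact, hence a lattice. The implicit function theorem extends a basis of this lattice to smooth solutions $b_1(z),\hdots,b_p(z)\in\bbR^p$ of the equation $\Phi_{b}(x_0,z)=(x_0,z)$. The map
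\begin{equation}
(\theta,z)\mapsto\Phi_{\sum\theta_jb_j(z)}(x_0,z)
\end{equation}
is then well defined on $\bbT^p\times B$. It sends $\bbT^p\times\{0\}$ bijectively onto $N$ and is a local diffeomorphism there. By compactness it is a diffeomorphism onto a neighborhood of $N$ when $B$ is small, and \eqref{eqn:generators} holds by construction.
\end{proof}

The sets $\{z=const\}$ are the {\bf Liouville tori}, and the translations in $\theta$ form the {\bf Liouville torus action}. By \eqref{eqn:generators}, each $X_i$ is a combination of the $\partial/\partial\theta_j$ with coefficients depending only on $z$. We regard functions and forms on $B$ as functions and forms on $\cU(N)$.

The following statement contains Theorems 3.3 and 3.5 of \cite{Zung2012}.

\begin{thm}[Structure-preserving property]\label{thm:preserve}
Let $E$ be a finite direct sum of tensor bundles over $M$. If a section $\cG$ or a vector subbundle $\cV$ of $E$ is preserved by the flows of $X_1,\hdots,X_p$, then it is preserved by the Liouville torus action. This applies in particular to a Dirac structure $\cD\subset TM\oplus T^*M$.
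\end{thm}

\begin{proof}
The coordinates $(\theta,z)$ identify all the fibers of $E$ over $\cU(N)$ with one vector space. We must show that $\cG$ and $\cV$ are independent of each $\theta_j$. Fix $x=(\theta_0,z_0)$ and put $x_t=(\theta_0+te_j,z_0)$, where $e_j$ is the $j$-th basis vector of $\bbZ^p$.

The vector field $\sum_i b_{ji}(z_0)X_i$, with coefficients frozen at $z_0$, preserves $\cG$ and $\cV$. Its flow has the form
\begin{equation}
(\theta,z)\mapsto(\theta+t\,a(z),z),\qquad a(z_0)=e_j,
\end{equation}
so it takes $x$ to $x_t$. Its Jacobian matrix at $x$ and the inverse of this matrix are
\begin{equation}
\begin{pmatrix} \mathrm{Id} & \pm t\,da(z_0)\\ 0& \mathrm{Id}\end{pmatrix}.
\end{equation}
Therefore the induced isomorphism $P(t):E_x\to E_{x_t}$ is polynomial in $t$.

Now $x_t=x$ for all $t\in\bbZ$. So the polynomial $P(t)\cG_x-\cG_x$ vanishes on $\bbZ$, hence identically, and $\cG_{x_t}=\cG_x$ for all $t$. Likewise, for $w\in\cV_x$, the class of $P(t)w$ modulo $\cV_x$ is a polynomial which vanishes on $\bbZ$. Hence $\cV_{x_t}=P(t)\cV_x=\cV_x$ for all $t$.
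\end{proof}

\section{Action-angle variables}

\subsection{Integrable Hamiltonian systems}

In this section $(M,\cD)$ is a Dirac manifold, and the system is {\bf Hamiltonian}: there are functions $H_i$ with $(X_i,dH_i)\in\Gamma(\cD)$ for $i=1,\hdots,p$. It is still regular at the compact level set $N$. By leaves we mean the leaves of $\cD$ in $\cU(N)$.

Since the $X_i$ are tangent to the leaves, every Liouville torus lies in a leaf. By Theorem \ref{thm:preserve}, the torus action preserves $\cD$, and so it preserves each leaf $S$ together with $\omega_S$.

\begin{prop}\label{prop:isotropic}
The Liouville tori are isotropic, and the $H_i$ depend only on $z$.
\end{prop}

\begin{proof}
The function $X_j(H_i)=\omega_S(X_j,X_i)$ is constant on each torus, because $\omega_S$, $X_i$ and $X_j$ are invariant. It vanishes at a point of the torus where $H_i$ is maximal, so it is zero.
\end{proof}

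Thus $\beta_j=\sum_i b_{ji}\,dH_i$ is a 1-form on $B$. By \eqref{eqn:generators} and Cartan's formula,
\begin{equation}\label{eqn:beta}
\frac{\partial}{\partial\theta_j}\ip\omega_S=-\beta_j|_S,\qquad d\beta_j|_S=-\cL_{\partial/\partial\theta_j}\omega_S=0.
\end{equation}

Denote by $I_x$ the tangent space at $x$ of the Liouville torus through $x$, and put
\begin{equation}
d=\dim(I_x\cap\cK_x),\qquad k=p-d.
\end{equation}
These numbers may depend on $x$. The image of $I_x$ under $X\mapsto X\ip\omega_S$ has dimension $k$. It is spanned by the restrictions to $\cC_x$ of the $dH_i$, or equally of the $\beta_j$.

\subsection{Action functions}

The next result is \cite[Theorem 4.3]{Zung2012}. Only its case ii) is used afterwards.

\begin{thm}[Existence of actions]\label{thm:actions}
Suppose that, near $N$, either \\
i) the number $d$ is constant, or \\
ii) the characteristic foliation is regular. \\
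Then there are functions $A_1,\hdots,A_p$ on $B$, called {\bf action functions}, such that $(\partial/\partial\theta_j,dA_j)\in\Gamma(\cD)$ for all $j$.
\end{thm}

\begin{proof}
By \eqref{eqn:beta} it suffices to find $A_j$ with $dA_j=\beta_j$ on the leaves.

In case ii), the distribution $\cC$ is invariant and contains the $\partial/\partial\theta_j$, so it is the preimage of an involutive distribution on $B$. By Frobenius' theorem we can choose the coordinates $z$ so that the leaves are $\{c=const\}$, where $c=(c_1,\hdots,c_s)$ denotes the last $s$ of them. Since $\beta_j$ is closed on these slices, the Poincar\'e lemma with parameters gives $A_j$.

In case i) we adapt the homotopy to the leaves, following the idea of \cite{Zung2012}. After renumbering, $dH_1,\hdots,dH_k$ are independent on $\cC$ at a point of $N$. Choose vector fields $Y_1,\hdots,Y_k$ on $B$ whose horizontal lifts to $\bbT^p\times B$ lie in $\cC$, and such that $\det(Y_i(H_j))_{i,j\leq k}\neq0$ at $0$. (Take the vector parts of suitable sections of $\cD$ along $\{\theta=const\}$ and discard their $\theta$-components.) Then $dH_1,\hdots,dH_k$ are independent on $\cC$ near $N$. As $k$ is constant, each $\beta_j$ is a combination of them on $\cC$.

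Let $T\subset B$ be the level set of $(H_1,\hdots,H_k)$ through $0$. The map $\psi(\xi,w)=\exp(\sum\xi_iY_i)(w)$ is a local diffeomorphism from $\bbR^k\times T$ to $B$ at the origin. Define a homotopy near $N$ by
\begin{equation}
h_t(\theta,\psi(\xi,w))=(\theta,\psi(t\xi,w)),\qquad 0\leq t\leq1.
\end{equation}
It keeps every point in its leaf. Since leaves are weakly embedded \cite{Stefan}, it restricts to a smooth homotopy with values in each leaf. Put $A_j=\int_0^1(\partial_t\ip h^*\beta_j)\,dt$, which is a smooth function of $z$. As $h_1$ is the identity and $\beta_j|_S$ is closed, the homotopy formula gives $dA_j=\beta_j-h_0^*\beta_j$ on $S$. Finally, $h_0^*\beta_j$ vanishes on $S$, because $h_0$ takes its values in $\bbT^p\times T$, where $H_1,\hdots,H_k$ are constant.
\end{proof}

For the next two subsections, $\cD$ is regular of bi-corank $(r,s)$ and $n=2m+r+s$. We keep the functions $c=(c_1,\hdots,c_s)$ from the proof of case ii).

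\begin{cor}\label{cor:gamma}
There is a 1-form $\gamma$ on $B$ such that, on every leaf,
\begin{equation}\label{eqn:gamma}
\omega_S=\Big(\sum_{i=1}^p dA_i\wedge d\theta_i+d\gamma\Big)\Big|_S .
\end{equation}
\end{cor}

\begin{proof}
The form $\omega_S-\sum dA_i\wedge d\theta_i|_S$ is closed and invariant, and its contraction with every $\partial/\partial\theta_j$ is zero. It therefore comes from a closed form on a slice $\{c=const\}$ of $B$, which depends smoothly on $c$. Apply the Poincar\'e lemma with parameters.
\end{proof}

Notice also that the image of $I_x$ in the $2m$-dimensional symplectic space $\cC_x/\cK_x$ is isotropic and has dimension $k$. Hence
\begin{equation}\label{eqn:rank}
k\leq m,\qquad\text{and}\qquad \omega_S\ \text{has rank}\ 2(m-k)\ \text{on}\ I_x^\perp ,
\end{equation}
where $I_x^\perp\subset\cC_x$ is the $\omega_S$-orthogonal of $I_x$. It is the common kernel of the restrictions of the $dA_j$ to $\cC_x$, and these restrictions span a space of dimension $k$.

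\subsection{Full action-angle variables}

\begin{thm}[Full action-angle variables]\label{thm:full}
Let $\cD$ be a regular Dirac structure of bi-corank $(r,s)$ on a manifold of dimension $2m+r+s$. Consider an integrable Hamiltonian system of type $(m+r,m+s)$ which is regular at a compact level set $N$. Then the Liouville tori near $N$ are Lagrangian. Moreover, there are coordinates $(\theta,z)$ on a neighborhood $\cU(N)\cong\bbT^{m+r}\times B^{m+s}$, in which the Liouville tori are $\{z=const\}$, and action functions $A_1(z),\hdots,A_{m+r}(z)$ for the $\partial/\partial\theta_i$, such that $A_i=z_i$ for $i\leq m$, the leaves are the level sets of $(z_{m+1},\hdots,z_{m+s})$, and
\begin{equation}\label{eqn:full}
\omega_S=\Big(\sum_{i=1}^{m+r}dA_i\wedge d\theta_i\Big)\Big|_S .
\end{equation}
\end{thm}

\begin{proof}
The tori are isotropic of dimension $m+r$, hence Lagrangian. Since $k+d=m+r$ with $k\leq m$ and $d\leq r$, we have $k=m$. So, after renumbering the angles, $z=(A_1,\hdots,A_m,c_1,\hdots,c_s)$ is a coordinate system on $B$. Let $g_i(z)$ be the coefficient of $dA_i$ in $\gamma$. On the leaves $d\gamma=-\sum_{i\leq m}dA_i\wedge dg_i$. Replacing $\theta_i$ by $\theta_i-g_i(z)$ for $i\leq m$ does not change the vector fields $\partial/\partial\theta_j$, and it turns \eqref{eqn:gamma} into \eqref{eqn:full}.
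\end{proof}

\subsection{Partial action-angle variables}

\begin{thm}[Partial action-angle variables]\label{thm:partial}
Let $\cD$ be a regular Dirac structure of bi-corank $(r,s)$ on a manifold of dimension $2m+r+s$. Consider an integrable Hamiltonian system of type $(p,q)$ which is regular at a compact level set $N$. Suppose that $d=\dim(I_x\cap\cK_x)$ is constant near $N$, and put $k=p-d$. Then there are coordinates $(\theta,z)$ on a neighborhood $\cU(N)\cong\bbT^p\times B^q$, in which the Liouville tori are $\{z=const\}$, and action functions $A_1,\hdots,A_p$ for the $\partial/\partial\theta_i$, such that: \\
i) $A_i=z_i$ for $i\leq k$, and $A_{k+1},\hdots,A_p$ are functions of $z_1,\hdots,z_k$ and $z_{q-s+1},\hdots,z_q$ alone; \\
ii) the leaves are the level sets of $(z_{q-s+1},\hdots,z_q)$; \\
iii) on every leaf
\begin{equation}\label{eqn:partial}
\omega_S=\Big(\sum_{i=1}^{p}dA_i\wedge d\theta_i+\sum_{j=1}^{m-k}dz_{k+2j-1}\wedge dz_{k+2j}\Big)\Big|_S .
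\end{equation}
\end{thm}

In \cite[Theorem 4.9]{Zung2012} the second sum is $\sum f_{ij}\,dz_i\wedge dz_j$, taken over $k<i<j\leq q-s-r+d$, with unspecified functions $f_{ij}$. Since $q-s-r+d=2m-k$, Formula \eqref{eqn:partial} has this shape, with every $f_{ij}$ equal to $0$ or $1$.

\begin{proof}
After renumbering the angles, $y=(A_1,\hdots,A_k,c_1,\hdots,c_s)$ is a submersion on $B$. Since $k$ is constant, all the $dA_j$ vanish on its fibers, so all the $A_j$ are functions of $y$. The preimages of these fibers in $\cU(N)$ have tangent spaces $I_x^\perp$, and $\omega_S=d\gamma$ on them by \eqref{eqn:gamma}. So, by \eqref{eqn:rank}, $d\gamma$ has constant rank $2(m-k)$ on the fibers of $y$. Lemma \ref{lem:Pfaff} then gives, on the leaves,
\begin{equation}
d\gamma=-\sum_{i=1}^k dA_i\wedge dg_i+\sum_{j=1}^{m-k}du_j\wedge dv_j ,
\end{equation}
where the components of $y$ and the functions $u_j,v_j$ are independent. Complete them to a coordinate system
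\begin{equation}
z=(A_1,\hdots,A_k,\ u_1,v_1,\hdots,u_{m-k},v_{m-k},\ w_1,\hdots,w_{r-d},\ c_1,\hdots,c_s)
\end{equation}
on $B$, and replace $\theta_i$ by $\theta_i-g_i(z)$ for $i\leq k$. Then \eqref{eqn:gamma} becomes \eqref{eqn:partial}.
\end{proof}

\subsection{Final remarks}

In \cite{Zung2012} it is left open whether Theorem \ref{thm:actions} remains valid when both i) and ii) fail. The forms $\beta_j$ are always closed on the leaves, by \eqref{eqn:beta}. But a singular foliation may have leaves with non-trivial loops arbitrarily close to $N$, and $\beta_j$ may have non-zero periods on them. This does happen.

\begin{example}\label{ex:singular}
Let $M=\bbT^2\times\bbR^3$, with coordinates $(\theta_1,\theta_2,x,y,w)$. Put $R=x\partial_y-y\partial_x$ and $\eta=d\theta_1+y\,d\theta_2$. Let $\cD$ be spanned by the five sections
\begin{equation}\label{eqn:frame}
\begin{gathered}
(\partial_{\theta_1},dx),\qquad(\partial_{\theta_2}-y\partial_{\theta_1},0),\qquad(R,\,dw+y\eta),\\
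(y\partial_w,dx),\qquad(-x\partial_w,dy),
\end{gathered}
\end{equation}
which are linearly independent at every point.

Outside $\{x=y=0\}$, let $\phi$ be the polar angle in the $(x,y)$-plane, and consider the hypersurfaces $S=\{x^2+y^2=const\}$ with the forms
\begin{equation}
\omega_S=(dw\wedge d\phi+dx\wedge\eta)|_S .
\end{equation}
These forms are closed, because $dx\wedge dy$ vanishes on $S$. Using $dx=-y\,d\phi$ and $dy=x\,d\phi$ on $S$, one sees that each section $(X,\alpha)$ in \eqref{eqn:frame} satisfies $X\ip\omega_S=-\alpha|_S$. So $\cD$ is a Dirac structure on a dense open set, and by continuity on all of $M$.

The vector fields $X_1=\partial_{\theta_1}$ and $X_2=\partial_{\theta_2}-y\partial_{\theta_1}$ and the first integrals $x,y,w$ form an integrable system which is regular everywhere. It is Hamiltonian, with $H_1=x$ and $H_2=0$. Its Liouville torus action is generated by $\partial_{\theta_1}$ and $\partial_{\theta_2}$, and $(\partial_{\theta_2},y\,dx)\in\Gamma(\cD)$. A Hamiltonian function $A$ for $\partial_{\theta_2}$ near $N=\{x=y=w=0\}$ would therefore satisfy
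\begin{equation}
R(A)=y\,dx(R)=-y^2 .
\end{equation}
This is impossible, because $R(A)$ has zero mean on the small circular orbits of $R$. Thus the Liouville torus action preserves $\cD$, but it is not Hamiltonian on any neighborhood of $N$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.I. Arnold, Mathematical methods of classical mechanics, 2nd ed., Graduate Texts in Mathematics, Vol. 60, Springer, 1989.

\bibitem{Bogoyavlenskij}
O.I. Bogoyavlenskij, {\it Extended integrability and bi-Hamiltonian systems}, Comm. Math. Phys. 196 (1998), 19--51.

\bibitem{Courant}
T. Courant, {\it Dirac manifolds}, Trans. Amer. Math. Soc. 319 (1990), 631--661.

\bibitem{Darboux}
G. Darboux, {\it Sur le probl\`eme de Pfaff}, Bull. Sci. Math. Astron. (2) 6 (1882), 14--36 and 49--68.

\bibitem{DZ}
J.-P. Dufour, N.T. Zung, Poisson structures and their normal forms, Progress in Mathematics, Vol. 242, Birkh\"auser, 2005.

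\bibitem{Duistermaat}
J.J. Duistermaat, {\it On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980), 687--706.

\bibitem{FS}
F. Fass\`o, N. Sansonetto, {\it Integrable almost-symplectic Hamiltonian systems}, J. Math. Phys. 48 (2007), 092902.

\bibitem{LMV}
C. Laurent-Gengoux, E. Miranda, P. Vanhaecke, {\it Action-angle coordinates for integrable systems on Poisson manifolds}, Int. Math. Res. Notices (2011), no. 8, 1839--1869.

\bibitem{Liouville}
J. Liouville, {\it Note sur l'int\'egration des \'equations diff\'erentielles de la dynamique}, J. Math. Pures Appl. 20 (1855), 137--138.

\bibitem{Mineur}
H. Mineur, {\it Sur les syst\`emes m\'ecaniques admettant $n$ int\'egrales premi\`eres uniformes et l'extension \`a ces syst\`emes de la m\'ethode de quantification de Sommerfeld}, C. R. Acad. Sci. Paris 200 (1935), 1571--1573.

\bibitem{MF}
A.S. Mishchenko, A.T. Fomenko, {\it Generalized Liouville method of integration of Hamiltonian systems}, Funct. Anal. Appl. 12 (1978), 113--121.

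\bibitem{Nekhoroshev}
N.N. Nekhoroshev, {\it Action-angle variables and their generalizations}, Trans. Moscow Math. Soc. 26 (1972), 180--198.

\bibitem{Stefan}
P. Stefan, {\it Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. (3) 29 (1974), 699--713.

\bibitem{Zung2012}
N.T. Zung, {\it Action-angle variables on Dirac manifolds}, preprint arXiv:1204.3865, version 1 (2012).

\bibitem{Zung2014}
N.T. Zung, {\it Geometry of integrable non-Hamiltonian systems}, lecture notes, arXiv:1407.4494 (2014).

\bibitem{Zung2018}
N.T. Zung, {\it A conceptual approach to the problem of action-angle variables}, Arch. Ration. Mech. Anal. 229 (2018), 789--833; arXiv:1706.08859.

\end{thebibliography}

\end{document}
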